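# Spectral Theory for Structured Perturbations on the Spectrum of the Unperturbed Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler and Engel described the spectrum of a structured perturbation "$G=A+BC$" inside $\rho(A)$ by a characteristic function, under an additional invertibility or compactness hypothesis. We remove this hypothesis and extend the description to points of $\sigma(A)$, including the continuous spectrum. The parts of $\sigma(G)$ and the Jordan chains are read off from a holomorphic continuation of the characteristic function. The only growth assumption concerns $A$. It follows from Levinson's $\log\log$ condition, and this condition is optimal already for rank-one perturbations on Hilbert spaces.

## 1. Introduction

The long-time behavior of the solutions of $\frac{d}{dt}x(t)=Gx(t)$ depends on the location of $\sigma(G)$. When $G$ arises from a known operator $A$ by a feedback or by a change of boundary conditions, one would like to find this set from a function acting on the boundary space alone. We study this problem in the framework of Adler and Engel [1]. Our notation is collected in Appendix A.1.

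*Assumptions* 1.1. Throughout,

(i) $Z\hookrightarrow X\hookrightarrow Z_{-1}$ and $U$ are complex Banach spaces;

(ii) $A^Z\in\mathcal L(Z,Z_{-1})$ has non-empty resolvent set as an operator on $Z_{-1}$;

(iii) $B\in\mathcal L(U,Z_{-1})$ and $C\in\mathcal L(Z,U)$.

Let $A$ and $A_{BC}$ be the parts in $X$ of $A^Z$ and $A^Z+BC$. Thus
$$A_{BC}x=(A^Z+BC)x,\qquad D(A_{BC})=\{x\in Z:(A^Z+BC)x\in X\}.$$
By [1, Lem. 1.2] we have $\rho(A)=\rho(A^Z)$ and $R(\lambda,A)=R(\lambda,A^Z)|_X$. For $\lambda\in\rho(A)$ put
$$B_\lambda:=R(\lambda,A^Z)B,\qquad C_\lambda:=CR(\lambda,A),\qquad F(\lambda):=Id_U-CR(\lambda,A^Z)B.$$

The main result [1, Thm. 2.3] states that, for $\lambda\in\rho(A)$, the operators $\lambda-A_{BC}$ and $F(\lambda)\in\mathcal L(U)$ have the same spectral properties, provided that $F(\nu)$ is invertible for some $\nu$ or $Id_U-F(\lambda)$ is compact. Without such a hypothesis this can fail. For points of $\sigma(A)$, [1] either enlarges $U$ by a copy of $X$ or gives sufficient conditions only, see [1, Cors. 2.7–2.9].

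Our Theorem 2.3 overcomes both restrictions. With the right target space for $F$, the equivalences hold on $\rho(A)$ unconditionally. This step is elementary. The main point is that $F$ also governs the spectrum of $A_{BC}$ *on* $\sigma(A)$, at all points that we call tame. For instance, if $A$ is self-adjoint and the triple $(A,B,C)$ is minimal, then for arbitrary $B$, $C$ and every $\lambda_0\in\mathbb C$
$$\lambda_0\in\rho(A_{BC})\iff F(\cdot)^{-1}\text{ continues holomorphically to }\lambda_0. \tag{1.1}$$
Theorem 2.7 shows that our growth condition is optimal. Section 3 treats boundary perturbations, and Section 4 treats Robin problems and growth bounds of semigroups.

The closest earlier results known to us are the following.

- Behrndt, ter Elst and Gesztesy [3] added Jordan chains to the Birman–Schwinger principle, for Hilbert spaces and points of $\rho(A)$.
- For *self-adjoint* realizations, statements like (1.1) are classical. General versions, with applications to elliptic operators, are due to Behrndt and Rohleder [4, 5]. In systems theory the property is called spectral minimality. It is known for classes of systems with a symmetry, see [7, 12].
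- For non-self-adjoint extensions in Hilbert spaces, Brown, Hinchcliffe, Marletta, Naboko and Wood [8, Sect. 3] showed that analyticity of the Weyl function implies analyticity of certain *finite-rank* compressions of the resolvent. They removed the finite-rank restriction at isolated spectral points and showed that it cannot be removed in general [8, Sect. 4]. See also [9].

We pass from such matrix elements to the full resolvent at non-isolated spectral points, in Banach spaces, with no symmetry and no a priori resolvent estimate for $A_{BC}$. The analytic tool is the normality theorem of Levinson and Sjöberg, which we use through Domar's method [10]. Its use in spectral theory goes back to Lyubich and Matsaev [15].

## 2. Spectral Theory for $A_{BC}$

We first identify the target space. Let
$$\mathcal Z:=\{(x,u)\in Z\times U: A^Zx+Bu\in X\},$$
which is a Banach space for the norm $\|x\|_Z+\|u\|_U+\|A^Zx+Bu\|_X$. For $\lambda\in\mathbb C$ define on $\mathcal Z$
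$$T_\lambda(x,u):=\lambda x-A^Zx-Bu\in X,\qquad \Gamma(x,u):=u-Cx\in U.$$
We equip
$$V:=\operatorname{rg}(\Gamma)$$
with the norm of $\mathcal Z/\ker\Gamma$. Then $V\hookrightarrow U$ is a Banach space and $\Gamma\in\mathcal L(\mathcal Z,V)$ is surjective.

The map $x\mapsto(x,Cx)$ identifies $D(A_{BC})$ with $\ker\Gamma$ and $\lambda-A_{BC}$ with $T_\lambda|_{\ker\Gamma}$. By the open mapping theorem, $\lambda\in\rho(A_{BC})$ as soon as $\lambda-A_{BC}$ is bijective.

**Lemma 2.1.** *Let $\lambda,\mu\in\rho(A)$. The map*
$$(f,u)\mapsto z:=\big(R(\lambda,A)f+B_\lambda u,\;u\big)$$
*is an isomorphism from $X\times U$ onto $\mathcal Z$, and*
$$T_\lambda z=f,\qquad \Gamma z=F(\lambda)u-C_\lambda f. \tag{2.1}$$
*Hence $V=CD(A)+\operatorname{rg}F(\lambda)$, $F(\lambda)\in\mathcal L(U,V)$ and $C_\lambda\in\mathcal L(X,V)$. Moreover,*
$$\begin{aligned}
B_\lambda&=B_\mu+(\mu-\lambda)R(\lambda,A)B_\mu,\\
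C_\lambda&=C_\mu+(\mu-\lambda)C_\mu R(\lambda,A),\\
F(\lambda)-F(\mu)&=(\lambda-\mu)C_\lambda B_\mu=(\lambda-\mu)C_\mu B_\lambda .
\end{aligned}\tag{2.2}$$

*Proof.* Solving $(\lambda-A^Z)x=f+Bu$ for $x$ gives the isomorphism and (2.1). The identities (2.2) follow from the resolvent equation for $A^Z$. □

From now on we regard $F(\lambda)$ as an element of $\mathcal L(U,V)$, $B_\lambda$ as one of $\mathcal L(U,X)$, and $C_\lambda$ as one of $\mathcal L(X,V)$. All three are holomorphic on $\rho(A)$. By (2.2), and by continuity when $\lambda=\mu$, the closed subspaces
$$X_B:=\overline{\operatorname{span}}\bigcup_{\mu\in\rho(A)}\operatorname{rg}B_\mu,\qquad X^C:=\bigcap_{\mu\in\rho(A)}\ker C_\mu$$
of $X$ are invariant under every $R(\lambda,A)$.

**Definition 2.2.** (i) For open $\Omega\subseteq\mathbb C$, let $\mathcal H_A(\Omega)$ be the set of holomorphic $f:\Omega\to\mathbb C$ satisfying
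$$|f(\lambda)|\le(1+\|R(\lambda,A)\|)^2\qquad\text{for all }\lambda\in\Omega\cap\rho(A).$$
A point $\lambda_0$ is *tame* if it has arbitrarily small open neighborhoods $\Omega$ for which $\mathcal H_A(\Omega)$ is locally uniformly bounded. This property depends only on $A$ and forces $\lambda_0\in\overline{\rho(A)}$.

(ii) A point $\lambda_0\in\overline{\rho(A)}$ is *hidden* if the operator induced by $R(\lambda,A)$ on $X^C$ or on $X/X_B$ does not stay bounded as $\rho(A)\ni\lambda\to\lambda_0$. The triple $(A,B,C)$ is *minimal* if $X_B=X$ and $X^C=\{0\}$. In that case no point is hidden.

(iii) We say that $F^{-1}$ *continues* to an open set $\Omega$ if $F(\lambda)$ is invertible for all $\lambda\in\Omega\cap\rho(A)$ and $F(\cdot)^{-1}$ agrees there with a holomorphic function $\Omega\to\mathcal L(V,U)$. It continues to a point if it continues to a neighborhood of that point.

(iv) A *coprime fraction* for $F$ at $\lambda_0$ consists of a Banach space $E$ and holomorphic functions $Q:\Omega\to\mathcal L(E,U)$ and $N:\Omega\to\mathcal L(E,V)$ on a neighborhood $\Omega$ of $\lambda_0$, such that

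- $Q(\lambda)$ is invertible and $F(\lambda)=N(\lambda)Q(\lambda)^{-1}$ for all $\lambda\in\Omega\cap\rho(A)$;
- $\binom{Q(\lambda_0)}{N(\lambda_0)}:E\to U\times V$ has a bounded left inverse.

A coprime fraction thus continues the *graph* of $F$ to $\lambda_0$. In (iii) and (iv), a single continuation has to fit on all components of $\Omega\cap\rho(A)$. Criteria for tameness are given in Proposition 2.5.

**Theorem 2.3.** *Let $\lambda_0\in\mathbb C$ be tame.*

*(a) We have $\lambda_0\in\rho(A_{BC})$ if and only if $\lambda_0$ is not hidden and $F^{-1}$ continues to $\lambda_0$.*

*(b) Suppose that $\lambda_0$ is not hidden and that $(Q,N)$ is a coprime fraction at $\lambda_0$. Then for all $*\in\{p,a,c,r,ess\}$*
$$\lambda_0\in\sigma(A_{BC})\iff0\in\sigma(N(\lambda_0)),\qquad \lambda_0\in\sigma_*(A_{BC})\iff0\in\sigma_*(N(\lambda_0)).$$
*More precisely, the ranges of $\lambda_0-A_{BC}$ and $N(\lambda_0)$ have the same codimension, and one is closed (dense) if and only if the other is. For each $m\in\mathbb N$, the space $\ker(\lambda_0-A_{BC})^m$ is isomorphic to the kernel of the lower triangular matrix*
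$$N_m:=\Big(\tfrac{1}{(i-j)!}N^{(i-j)}(\lambda_0)\Big)_{0\le j\le i<m}:E^m\to V^m.$$

*(c) If $\lambda_0$ is not hidden and $F$ has no coprime fraction at $\lambda_0$, then $\lambda_0\in\sigma_{ess}(A_{BC})$.*

*(d) Every $\lambda_0\in\rho(A)$ is tame and not hidden, and (b) applies with $Q=Id_U$ and $N=F$. For $\lambda\in\rho(A)\cap\rho(A_{BC})$ we have*
$$R(\lambda,A_{BC})=R(\lambda,A)+B_\lambda F(\lambda)^{-1}C_\lambda. \tag{2.3}$$

*Proof.* Put $J(x,u):=x\in X$ and $\Pi(x,u):=(u,\Gamma(x,u))\in U\times V$. Given a Banach space $E$ and $\Lambda=(\Lambda_U,\Lambda_V)\in\mathcal L(U\times V,E)$, we consider
$$\Xi(\lambda):=\binom{T_\lambda}{\Lambda\Pi}\in\mathcal L(\mathcal Z,X\times E),\qquad\lambda\in\mathbb C.$$
With $\iota f:=(f,0)$ we have
$$\Xi(\lambda)=\Xi(\mu)+(\lambda-\mu)\iota J. \tag{2.4}$$

*Step 1: if $\Xi(\lambda_0)$ is invertible, then it yields a coprime fraction satisfying (b).* Near $\lambda_0$, the operator $Y(\lambda)e:=\Xi(\lambda)^{-1}(0,e)$ is holomorphic in $\lambda$ and maps $E$ isomorphically onto $\ker T_\lambda$. For $\lambda\in\rho(A)$, Lemma 2.1 shows that $\Pi$ maps $\ker T_\lambda$ bijectively onto the graph of $F(\lambda)$. Since $\Lambda\Pi Y=Id_E$, the pair $\binom QN:=\Pi Y$ is a coprime fraction.

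Both $T_{\lambda_0}$ and $\Gamma$ are surjective, and $N(\lambda_0)=\Gamma Y(\lambda_0)$. Hence Lemma A.1 gives the assertions on the ranges.

Via Jordan chains, $\ker(\lambda_0-A_{BC})^m$ is isomorphic to the space of $\mathcal Z$-valued polynomials $z(\lambda)$, taken modulo $(\lambda-\lambda_0)^m$, which satisfy
$$T_\lambda z(\lambda)\equiv0,\qquad\Gamma z(\lambda)\equiv0 .$$
The first congruence means that $z(\lambda)\equiv Y(\lambda)e(\lambda)$ for a unique $E$-valued polynomial $e$ of degree less than $m$. The second then reads $N(\lambda)e(\lambda)\equiv0$, which says that the coefficients of $e$ lie in $\ker N_m$.

*Step 2: an auxiliary resolvent.* Now let $(Q,N)$ be as in (b), and let $\Lambda$ be a left inverse of $\binom{Q(\lambda_0)}{N(\lambda_0)}$. Multiply $Q$ and $N$ from the right by $(\Lambda_UQ+\Lambda_VN)^{-1}$, which exists near $\lambda_0$. This does not affect the assertion, so we may assume
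$$\Lambda_UQ(\lambda)+\Lambda_VN(\lambda)=Id_E .$$
Choose a bounded neighborhood $\Omega$ of $\lambda_0$ such that $\mathcal H_A(\Omega)$ is locally uniformly bounded and $Q,N$ are holomorphic near $\overline\Omega$.

For $\lambda\in\Omega\cap\rho(A)$ we have $\Lambda_U+\Lambda_VF(\lambda)=Q(\lambda)^{-1}$. By Lemma 2.1, $\Xi(\lambda)$ is therefore invertible, with
$$\Xi(\lambda)^{-1}(f,e)=\big(R(\lambda,A)f+B_\lambda u,\;u\big),\qquad u=Q(\lambda)(e+\Lambda_VC_\lambda f). \tag{2.5}$$
Set
$$S(\lambda):=J\Xi(\lambda)^{-1}\iota=R(\lambda,A)+B_\lambda Q(\lambda)\Lambda_VC_\lambda. \tag{2.6}$$
By (2.4), $S$ satisfies the resolvent equation. By (2.2),
$$\|S(\lambda)\|\le c\,(1+\|R(\lambda,A)\|)^2\qquad\text{on }\Omega\cap\rho(A). \tag{2.7}$$

Fix $\mu,\nu\in\rho(A)$. From (2.2) and $Q(\lambda)\Lambda_VF(\lambda)=Id_U-Q(\lambda)\Lambda_U$ we obtain
$$\begin{aligned}
(\lambda-\mu)S(\lambda)B_\mu&=B_\mu-B_\lambda Q(\lambda)\big(\Lambda_U+\Lambda_VF(\mu)\big),\\
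(\lambda-\nu)C_\nu B_\lambda Q(\lambda)&=N(\lambda)-F(\nu)Q(\lambda).
\end{aligned}$$
Together these give
$$(\lambda-\mu)(\lambda-\nu)\,C_\nu S(\lambda)B_\mu=(\lambda-\nu)C_\nu B_\mu-\big(N(\lambda)-F(\nu)Q(\lambda)\big)\big(\Lambda_U+\Lambda_VF(\mu)\big).$$
The right-hand side is holomorphic on all of $\Omega$. If $\mu$ or $\nu$ lies in $\Omega$, then $S$ is holomorphic there. Hence $C_\nu S(\cdot)B_\mu$ extends holomorphically to $\Omega$.

*Step 3: invertibility of $\Xi(\lambda_0)$.* By (2.6), the difference $S(\lambda)-R(\lambda,A)$ vanishes on $X^C$ and has range in $X_B$. So $S(\lambda)$ leaves the chain
$$X^C\subseteq X_1:=\overline{X_B+X^C}\subseteq X$$
invariant. We claim that the operators it induces on $X^C$, $X_1/X^C$ and $X/X_1$ stay bounded as $\rho(A)\ni\lambda\to\lambda_0$.

On the first and last space they coincide with those induced by $R(\lambda,A)$. These stay bounded because $\lambda_0$ is not hidden.

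For the middle space, let $X_0$ be the span of $X^C$ and all $\operatorname{rg}B_\mu$. Let $X_0'$ be the span of the functionals $\psi\circ C_\nu$ with $\psi\in V'$ and $\nu\in\rho(A)$. Then $X_0$ is dense in $X_1$, and the weak\* closure of $X_0'$ is $(X^C)^\perp=(X/X^C)'$. For $x\in X_0$ and $\varphi\in X_0'$, the function $\varphi(S(\cdot)x)$ extends holomorphically to $\Omega$, by Step 2 and the invariance of $X^C$. Now (2.7) and Lemma A.3 give
$$\|S(\lambda)x+X^C\|_{X/X^C}\le c_0\|x\|\qquad\text{for }x\in X_1\text{ and }\lambda\in\rho(A)\text{ near }\lambda_0 .$$
Taking the infimum over the coset of $x$ proves the claim.

Fix $\mu\in\Omega\cap\rho(A)$ and put $P(\lambda):=Id_X+(\lambda-\mu)S(\mu)$. For $\lambda\in\Omega\cap\rho(A)$ its inverse is $Id_X+(\mu-\lambda)S(\lambda)$. On each of the three spaces, $P(\lambda_0)$ is thus a norm limit of invertible operators with uniformly bounded inverses, and hence invertible. It follows that $P(\lambda_0)$ is invertible on $X$. By (2.4),
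$$\Xi(\lambda_0)=\big(Id+(\lambda_0-\mu)\,\iota J\,\Xi(\mu)^{-1}\big)\,\Xi(\mu).$$
For any bounded operators $a,b$, the operator $Id+ab$ is invertible if and only if $Id+ba$ is. So $\Xi(\lambda_0)$ is invertible.

By (2.5), $\Pi Y=\binom QN$ at the points of $\rho(A)$ near $\lambda_0$, and hence on a disc around $\lambda_0$. Step 1 now proves (b).

*Step 4: proof of (a) and (d).* If $K$ is a continuation of $F^{-1}$ to $\lambda_0$, then $(K,Id_V)$ is a coprime fraction. So sufficiency in (a) follows from (b).

Conversely, let $\lambda_0\in\rho(A_{BC})$ and take $E=V$, $\Lambda=(0,Id_V)$. Then $\Xi(\lambda_0)=\binom{T_{\lambda_0}}{\Gamma}$ is invertible. Step 1 gives a fraction with $N=Id_V$, so $Q$ continues $F^{-1}$. In this case $S(\lambda)=R(\lambda,A_{BC})$, and (2.6) becomes (2.3). Thus $R(\lambda,A)$ and $R(\lambda,A_{BC})$ induce the same operators on $X^C$ and on $X/X_B$, and $\lambda_0$ is not hidden.

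The remaining statements in (d) are immediate from Definition 2.2.

*Step 5: proof of (c).* Let $\lambda_0\in\sigma(A)$ be neither hidden nor in $\sigma_{ess}(A_{BC})$. We construct a coprime fraction.

The range of $T_{\lambda_0}$ contains that of $\lambda_0-A_{BC}$. So it has finite codimension and is closed. Let $\varphi\in X'$ annihilate it. Applying $\varphi\circ T_{\lambda_0}$ to the vectors $z$ of Lemma 2.1 gives
$$\varphi\circ B_\lambda=0,\qquad\varphi\circ R(\lambda,A)=(\lambda-\lambda_0)^{-1}\varphi\qquad\text{for all }\lambda\in\rho(A).$$
Since $\lambda_0$ is not hidden, $\varphi=0$. Hence $T_{\lambda_0}$ is surjective. With $E:=\ker T_{\lambda_0}$, Lemma A.1 shows that $\Gamma|_E:E\to V$ is a Fredholm operator.

If $(x,u)\in E$ and $\Pi(x,u)=0$, then $u=0$, $Cx=0$ and $Ax=\lambda_0x$. So $R(\lambda,A)x=(\lambda-\lambda_0)^{-1}x$ and $x\in X^C$, which again forces $x=0$.

Thus $\Pi|_E$ is injective and, like $\Gamma|_E$, left invertible modulo finite-rank operators. It therefore has a bounded left inverse $\Lambda$. For this $\Lambda$ the operator $\Xi(\lambda_0)$ is bijective, and Step 1 provides the fraction. □

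*Remark* 2.4. (i) The additional hypothesis in [1, Thm. 2.3.(d)] implies $V=U$. If $Id_U-F(\lambda)$ is compact and $F(\lambda)$ is injective, then again $V=U$. So part (d) contains the characterizations of $\sigma(A_{BC})$ in [1, Thm. 2.3.(c)–(d)]. The versions on $Z$ follow by [1, Cor. A.12]. Working on the range of the boundary operator is a familiar device in extension theory, cf. [8, Sect. 2].

(ii) The space $V$ is needed. Let $A$ be unbounded and densely defined, with extrapolation $A_{-1}\in\mathcal L(X,X_{-1})$. Take $Z=U=X$, $A^Z=A_{-1}$, $B=-A_{-1}$ and $C=Id_X$. Then $A_{BC}=0$, and $F(\lambda)=\lambda R(\lambda,A)$ is never invertible on $U$. However, $V=D(A)$, and $F(\lambda):U\to V$ is invertible exactly for $\lambda\neq0$.

We next show that tameness is easy to verify. A closed set $\Sigma\subset\mathbb C$ is *porous* if there is $\kappa\in(0,1)$ such that each disc of radius $r\le1$ contains a disc of radius $\kappa r$ disjoint from $\Sigma$. Lines, circles and finite unions of Lipschitz graphs are porous. For a non-increasing function $M:(0,\infty)\to[1,\infty)$, *Levinson's condition* reads
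$$\int_0^1\log^+\log M(y)\,dy<\infty. \tag{L}$$

**Proposition 2.5.** *The point $\lambda_0$ is tame in each of the following cases.*

*(i) It has arbitrarily small open neighborhoods whose boundaries lie in $\rho(A)$.*

*(ii) Near $\lambda_0$, the spectrum $\sigma(A)$ is contained in a porous set $\Sigma$, and $\|R(\lambda,A)\|\le M(\operatorname{dist}(\lambda,\Sigma))$ off $\Sigma$ for some $M$ satisfying* (L).

*Proof.* Case (i) follows from the maximum principle. Case (ii) follows from Lemma A.2, since $(1+M)^2$ also satisfies (L). □

In particular, *every* $\lambda_0\in\mathbb C$ is tame if $\sigma(A)$ is countable, if $A$ is self-adjoint, or if $A$ generates a polynomially bounded $C_0$-group on a Banach space. Growth as fast as $M(y)=\exp\exp(y^{-\alpha})$ with $\alpha<1$ is allowed.

In applications $C$ often contains a parameter $\Theta$. The next result makes the minimality assumption independent of it.

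**Corollary 2.6.** *Let $C=\Theta C_0$, where $C_0\in\mathcal L(Z,U_0)$ and $\Theta\in\mathcal L(U_0,U)$ for a Banach space $U_0$. Assume that $X_B=X$ and $\bigcap_{\mu\in\rho(A)}\ker C_0R(\mu,A)=\{0\}$. Then a tame point $\lambda_0$ belongs to $\rho(A_{BC})$ if and only if $F(\lambda)$ is invertible for all $\lambda\in\rho(A)$ near $\lambda_0$ and*
$$W(\lambda):=C_0R(\lambda,A^Z)B\,F(\lambda)^{-1}\in\mathcal L(V,U_0)$$
*extends holomorphically to a neighborhood of $\lambda_0$.*

*Proof.* Replace $U$, $B$, $C$ by $U\times U_0$, $(B,0)$, $\binom{C}{C_0}$. The perturbed operator is unchanged, and the new triple is minimal. Its target space is $V\times U_0$. Its characteristic function is invertible exactly when $F$ is, with inverse $\begin{pmatrix}F^{-1}&0\\W&Id\end{pmatrix}$. Since $F(\lambda)^{-1}v=v+\Theta W(\lambda)v$ for $v\in V$, the claim follows from Theorem 2.3.(a). □

For $\Theta=0$ this is spectral minimality: the tame points of $\sigma(A)$ are exactly the tame singular points of the transfer function $C_0R(\cdot,A^Z)B$.

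We now prove that (L) cannot be weakened. The factor $2/|\operatorname{Im}\lambda|$ below has no influence on the convergence of the integral in (L).

**Theorem 2.7.** *Let $M:(0,\infty)\to[1,\infty)$ be non-increasing and violate* (L). *Then there is a minimal triple on a Hilbert space $X$, with $U=\mathbb C$, $B\in\mathcal L(\mathbb C,X)$ and $C\in\mathcal L(X,\mathbb C)$, such that $\sigma(A)\subseteq\mathbb R$,*
$$\|R(\lambda,A)\|\le\frac{2M(|\operatorname{Im}\lambda|)}{|\operatorname{Im}\lambda|}\qquad(\lambda\notin\mathbb R),$$
*and $F^{-1}$ continues to $\{|\lambda|>3\}$, although $\mathbb R\subseteq\sigma(A_{BC})$.*

*Proof.* We use Levinson's uniqueness theorem [14, Chap. VII.A]: if $w\ge0$ is non-decreasing, $\int_1^\infty w(t)t^{-2}dt=\infty$, $e^{w(|\cdot|)}g\in\mathrm L^1(\mathbb R)$ and $\hat g$ vanishes on an interval, then $g=0$.

*The weight.* For $t\ge0$ define
$$w(t):=\inf_{y>0}\big(\log M(2y)+yt\big).$$
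This function is non-negative, non-decreasing and concave, hence subadditive. Let $\ell(t)\le1$ be the measure of $\{y\in(0,1):\log M(2y)>t\}$. Distinguishing the cases $y<\ell(t)$ and $y\ge\ell(t)$ shows that $w(t)\ge t\ell(t)$. Hence
$$\int_1^\infty\frac{w(t)}{t^2}\,dt\ge\int_1^\infty\frac{\ell(t)}t\,dt=\int_0^1\log^+\log M(2y)\,dy=\infty .$$

*The operators.* Let $X\hookrightarrow\mathrm L^2(\mathbb R)$ be the Hilbert space of Fourier transforms $\hat g$ with finite norm $\|e^{w(|\cdot|)}g\|_2$. Multiplication by $e^{-is\xi}$ translates $g$. It therefore defines a $C_0$-group $e^{-isA}$ on $X$ with $\|e^{-isA}\|\le e^{w(|s|)}$, where $(Af)(\xi)=\xi f(\xi)$. For every $y>0$ we have $w(s)\le\log M(y)+ys/2$. The Laplace representation of the resolvent then gives the stated estimate.

Take $Z=[D(A)]$, $Z_{-1}=X$, $b(\xi):=e^{-\xi^2}$ and
$$Bu:=ub,\qquad Cf:=\int_{-1}^1f(\xi)\,d\xi .$$
Then
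$$F(\lambda)=1-\int_{-1}^1\frac{e^{-\xi^2}}{\lambda-\xi}\,d\xi .$$
The right-hand side is holomorphic and free of zeros for $|\lambda|>3$.

*Minimality.* A functional annihilating $X_B$ annihilates all $e^{-isA}b$, by uniqueness of Laplace transforms. It is represented by a function $h$ with $e^{-w(|\cdot|)}h\in\mathrm L^2$, and
$$\int_{\mathbb R} h(t)e^{-(t-s)^2/4}dt=0$$
for all real $s$, hence for all complex $s$. So the Fourier transform of the integrable function $h(t)e^{-t^2/4}$ vanishes, and $h=0$. Thus $X_B=X$.

If $\hat g\in X^C$, then the Cauchy transform of $\hat g|_{(-1,1)}$ vanishes, so $\hat g=0$ on $(-1,1)$. Put $g_1(t):=g(t)\sin(t/2)/t$. Then $e^{w(|\cdot|)}g_1\in\mathrm L^1$, and $\hat g_1$ vanishes on $(-\frac12,\frac12)$. The uniqueness theorem gives $g=0$. Thus $X^C=\{0\}$.

*The spectrum.* Suppose that some real $\lambda$ lies in $\rho(A_{BC})$. Since $BC$ has rank one, $\lambda-A$ is Fredholm of index zero. It is injective, hence surjective. This is impossible because $b(\xi)/(\lambda-\xi)\notin\mathrm L^2(\mathbb R)$. □

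## 3. The Generic Example

We now specialize to boundary perturbations in the sense of Greiner [13], in the setting of [1, Sect. 3]. Let $A_m:D(A_m)\subseteq X\to X$ be a linear operator, and let $L:D(A_m)\to\partial X$ be a linear surjection onto a Banach space $\partial X$. Assume that

- $Z:=D(A_m)$ is complete for the norm $\|f\|+\|A_mf\|+\|Lf\|$;
- $A:=A_m|_{\ker L}$ has non-empty resolvent set.

For $\Phi\in\mathcal L(Z,\partial X)$ we study $A^\Phi:=A_m|_{\ker(L-\Phi)}$. Choose $U=\partial X$, $Z_{-1}=X\times\partial X$ and
$$A^Zf:=(A_mf,-Lf),\qquad Bu:=(0,u),\qquad C:=\Phi .$$
Then Assumptions 1.1 hold, $A_{BC}=A^\Phi$ and $\mathcal Z=\{(f,Lf):f\in Z\}$. The operator $B_\lambda$ is the Dirichlet operator $L_\lambda=(L|_{\ker(\lambda-A_m)})^{-1}$. Consequently,
$$V=\operatorname{rg}(L-\Phi),\qquad F(\lambda)=(L-\Phi)L_\lambda:\partial X\to V,$$
and Theorem 2.3 takes the following form.

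**Corollary 3.1.** *(a) For $\lambda\in\rho(A)$ and $*\in\{p,a,c,r,ess\}$,*
$$\lambda\in\sigma(A^\Phi)\iff0\in\sigma(F(\lambda)),\qquad\lambda\in\sigma_*(A^\Phi)\iff0\in\sigma_*(F(\lambda)).$$

*(b) Suppose that the spaces $\ker(\mu-A_m)$, $\mu\in\rho(A)$, span a dense subspace of $X$, and that the operators $\Phi R(\mu,A)$ separate the points of $X$. Then a tame point belongs to $\rho(A^\Phi)$ if and only if $F^{-1}$ continues to it.*

Part (a) needs none of the surjectivity, closedness or invertibility hypotheses of [1, Cor. 3.13.(c)–(d)].

## 4. Applications

### 4.1. Schrödinger Operators with Non-Self-Adjoint Robin B.Cs.

Let $\mathcal O\subset\mathbb R^n$, $n\ge2$, be a Lipschitz domain with non-empty compact boundary, or the region above the graph of a Lipschitz function. Denote by $\gamma$ the trace operator, and let $p\in\mathrm L^\infty(\mathcal O)$ be real. For an arbitrary $\Theta\in\mathcal L(\mathrm H^{1/2}(\partial\mathcal O),\mathrm H^{-1/2}(\partial\mathcal O))$ consider on $X=\mathrm L^2(\mathcal O)$
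$$G_\Theta:=-\Delta+p,\qquad D(G_\Theta):=\{f\in\mathrm H^1(\mathcal O):\Delta f\in X,\ \partial_\nu f+\Theta\gamma f=0\}.$$

Take $Z=\mathrm H^1(\mathcal O)$, let $Z_{-1}$ be its antidual, and let $A^Z$ be given by the form $\int_{\mathcal O}(\nabla f\cdot\nabla\bar g+pf\bar g)$. Then $A$ is the self-adjoint Neumann realization. With $U=\mathrm H^{-1/2}(\partial\mathcal O)$, $B=\gamma^*$ and $C=\Theta\gamma$, Green's formula gives $G_\Theta=A_{BC}$ and
$$V=\{\partial_\nu f+\Theta\gamma f: f\in\mathrm H^1(\mathcal O),\ \Delta f\in X\}.$$

**Corollary 4.1.** *A point $\lambda_0\in\mathbb C$ belongs to $\rho(G_\Theta)$ if and only if the following holds. For all $\lambda\in\rho(A)$ near $\lambda_0$ and all $v\in V$, the problem*
$$(-\Delta+p-\lambda)f=0,\qquad\partial_\nu f+\Theta\gamma f=v$$
*has a unique solution $f\in\mathrm H^1(\mathcal O)$, and the Robin-to-Dirichlet map $v\mapsto\gamma f$ extends holomorphically to a neighborhood of $\lambda_0$, with values in $\mathcal L(V,\mathrm H^{1/2}(\partial\mathcal O))$.*

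*Proof.* Every point is tame, and the Robin-to-Dirichlet map is $-W(\lambda)$ for $C_0=\gamma$. Since $B_\lambda^*=\gamma R(\bar\lambda,A)$, both hypotheses of Corollary 2.6 reduce to
$$X_*:=\bigcap_{\mu\in\rho(A)}\ker\gamma R(\mu,A)=\{0\}.$$
We verify this by the unique continuation argument of Behrndt and Rohleder, cf. [4, 5].

The space $X_*$ reduces $A$, so it suffices to consider $g\in X_*$ with bounded spectral support. Put $h(t):=\cosh(t\sqrt A)g$. Then $h''=Ah$ and $h(t)\in R(i,A)X_*$. Hence $h(t)$ has vanishing Dirichlet and Neumann traces.

Extending $h$ and $p$ by zero, we obtain a solution of $(\partial_t^2+\Delta)h=ph$ on $\mathbb R^{1+n}$ which vanishes on a non-empty open set. Since $p$ is bounded, unique continuation [16, Thm. XIII.63] gives $h=0$. Thus $g=h(0)=0$. □

This is the non-self-adjoint counterpart of [5, Thm. 3.2.(i)]. It covers the essential spectrum on unbounded domains, and it needs no ellipticity of the boundary condition.

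### 4.2. The Growth Bound of the Perturbed Semigroup.

Let $X$ be a Hilbert space and let $(A,B,C)$ be minimal. Assume that

- $\sigma(A)\subseteq i\mathbb R$ and $\|R(\lambda,A)\|\le M(|\operatorname{Re}\lambda|)$ off $i\mathbb R$, where $M$ satisfies (L);
- $A_{BC}$ generates a $C_0$-semigroup with growth bound $\omega_0$;
- $B_\mu$, $C_\mu$ and $F(\mu)^{-1}$ are uniformly bounded on some line $\operatorname{Re}\mu=a>\max\{0,\omega_0\}$.

These three conditions hold, for example, if $A$ is skew-adjoint, $B\in\mathcal L(U,X)$ and $C\in\mathcal L(X,U)$.

**Corollary 4.2.** *The growth bound $\omega_0$ is the infimum of all $\omega<a$ such that $F^{-1}$ has a bounded continuation to the strip $\omega<\operatorname{Re}\lambda<a$.*

*Proof.* By the Gearhart–Prüss theorem [11, Thm. V.1.11], $\omega_0$ is the infimum of all $\omega$ such that $R(\cdot,A_{BC})$ exists and is bounded for $\operatorname{Re}\lambda>\omega$. Throughout, put $\mu:=a+i\operatorname{Im}\lambda$.

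On $\rho(A_{BC})$, a continuation $K$ of $F^{-1}$ is given by the $U$-component of $\binom{T_\lambda}{\Gamma}^{-1}(0,\cdot)$. Using (2.4) twice, and then (2.5) at $\mu$, we find
$$K(\lambda)=K(\mu)+(\mu-\lambda)K(\mu)C_\mu\big(Id_X+(\mu-\lambda)R(\lambda,A_{BC})\big)B_\mu K(\mu).$$
So $K$ is bounded on the strip whenever $\omega>\omega_0$.

Conversely, suppose that a bounded continuation exists. By Theorem 2.3.(a), the strip lies in $\rho(A_{BC})$. By (2.2) and (2.3),
$$\|R(\lambda,A_{BC})\|\le c\,\big(1+M(|\operatorname{Re}\lambda|)\big)^2$$
in the strip, off $i\mathbb R$. Apply Lemma A.2 with $\Sigma=i\mathbb R$ to the matrix elements of the resolvent. It gives a uniform bound on $\omega+\delta\le\operatorname{Re}\lambda\le a-\delta$ for each $\delta>0$. Since $a>\omega_0$, we conclude that $\omega_0\le\omega$. □

Weiss and Rebarber [17] deduce exponential stability from input-output stability by assuming optimizability and estimatability. In our setting minimality suffices, provided that $F^{-1}$ continues boundedly across the imaginary axis.

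## 5. Conclusion

At every tame point, Theorem 2.3 decides whether the point belongs to $\sigma(A_{BC})$. If the point is not hidden, it also decides membership in the essential spectrum. Wherever a coprime fraction exists at such a point, it gives all parts of the spectrum and the Jordan structure. By Theorem 2.7, Levinson's condition is the exact limit of this principle in terms of resolvent growth towards a line. The theorem does not cover interior points of $\sigma(A)$, which are never tame. In case (c) it does not separate embedded eigenvalues from the rest of the essential spectrum.

## Appendix A.

### A.1. Notation.

We write $\mathcal L(E,E_1)$ for the bounded operators from $E$ to $E_1$, $X'$ for the dual of $X$, and $[D(A)]$ for $D(A)$ with the graph norm. For an operator $T$, possibly acting between different spaces, we follow [1, Def. A.6] and write

- $0\in\sigma(T)$ if $T$ has no bounded, everywhere defined inverse;
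- $0\in\sigma_p(T)$ if $T$ is not injective;
- $0\in\sigma_a(T)$ if $T$ is not injective or its range is not closed;
- $0\in\sigma_c(T)$ if $T$ is injective and its range is dense but not closed;
- $0\in\sigma_r(T)$ if $T$ is injective and its range is not dense;
- $0\in\sigma_{ess}(T)$ if its kernel has infinite dimension or its range has infinite codimension.

Finally, $\lambda\in\sigma_*(T)$ means $0\in\sigma_*(\lambda-T)$.

### A.2. Pairs of Surjections.

**Lemma A.1.** *Let $T\in\mathcal L(\mathcal Z,X)$ and $\Gamma\in\mathcal L(\mathcal Z,V)$ be surjections between Banach spaces. Then $T|_{\ker\Gamma}$ and $\Gamma|_{\ker T}$ have the same kernel. Their ranges have the same codimension, and one is closed (dense) if and only if the other is.*

*Proof.* Both kernels equal $\ker T\cap\ker\Gamma$. The preimages of the two ranges, under $T$ and $\Gamma$ respectively, both equal $\ker T+\ker\Gamma$. Taking the preimage under an open linear surjection preserves and reflects closedness and density, and it preserves codimension. □

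### A.3. Normal Families.

For a line, the next lemma is the Levinson–Sjöberg theorem. The proof is Domar's [10], written out for porous sets. See [6] for related estimates.

**Lemma A.2.** *Let $\Sigma$ be porous, let $M$ satisfy* (L), *and let $\delta>0$. There is a constant $c$, independent of $z_0$ and $f$, with the following property. If $f$ is holomorphic on $\{|z-z_0|<\delta\}$ and $|f(z)|\le M(\operatorname{dist}(z,\Sigma))$ off $\Sigma$, then $|f(z_0)|\le c$.*

*Proof.* Put
$$d_k:=2^{-k}+\big|\{y\in(0,1):\log M(y)>2^k\}\big|,\qquad r_k:=2d_k/\kappa .$$
By (L), $\sum_kr_k<\infty$. Let $k$ be so large that $r_k\le1$. Then $\log M(y)\le2^k$ for $y\ge d_k$. By porosity, each disc of radius $r_k$ contains a disc of radius $d_k$ whose points have distance at least $d_k$ from $\Sigma$. The smaller disc occupies the fraction $\theta:=\kappa^2/4$ of the area of the larger one.

Let $u:=\log|f|$. Suppose that $2^{k+1}\le u(z)<2^{k+2}$ and that the closed disc of radius $r_k$ around $z$ lies in the domain of $f$. The sub-mean value inequality gives
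$$u(z)\le\tfrac\theta2u(z)+(1-\theta)\max_{|z'-z|\le r_k}u(z').$$
So some $z'$ in this disc satisfies $u(z')\ge\tau u(z)$, where $\tau:=(1-\theta/2)/(1-\theta)>1$.

Choose $n$ with $\tau^n\ge2$, and then a large $k_0$ with $n\sum_{k\ge k_0}r_k<\delta/2$. If $u(z_0)\ge2^{k_0+1}$, we can iterate the step above starting from $z_0$. Each $k\ge k_0$ is used at most $n$ times. We obtain a sequence in $\{|z-z_0|\le\delta/2\}$ along which $u$ tends to infinity, which is impossible. Hence $u(z_0)<2^{k_0+1}$. □

The use of the Krein–Šmulian theorem in the last lemma is borrowed from Arendt and Nikolski [2]. It is needed because a separating space of functionals need not be norming.

**Lemma A.3.** *Let $\mathcal H_A(\Omega)$ be locally uniformly bounded, and let $S:\Omega\cap\rho(A)\to\mathcal L(X)$ satisfy (2.7). Let $X_0\subseteq X$ and $X_0'\subseteq X'$ be subspaces such that $\varphi(S(\cdot)x)$ has a holomorphic extension to $\Omega$ for all $x\in X_0$ and $\varphi\in X_0'$. Then for each compact $\Omega_0\subset\Omega$ there is $c_0$ such that*
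$$|\varphi(S(\lambda)x)|\le c_0\|x\|\|\varphi\|$$
*for all $\lambda\in\Omega_0\cap\rho(A)$, all $x\in\overline{X_0}$ and all $\varphi$ in the weak\* closure of $X_0'$.*

*Proof.* Call $(x,\varphi)$ *good* if $\varphi(S(\cdot)x)$ has a holomorphic extension to $\Omega$. Any such extension lies in $c\|x\|\|\varphi\|\,\mathcal H_A(\Omega)$. So the estimate holds for all good pairs, and it remains to show that the pairs in question are good.

By Montel's theorem, $\mathcal H_A(\Omega)$ is compact for locally uniform convergence. Let $(x_i,\varphi_i)$ be a bounded net of good pairs with $x_i\to x$ in norm and $\varphi_i\to\varphi$ weak\*. A subnet of the extensions converges locally uniformly, so $(x,\varphi)$ is good.

Fix $x\in X_0$. The functionals $\varphi$ for which $(x,\varphi)$ is good form a subspace whose intersection with the closed unit ball is weak\* closed. By the Krein–Šmulian theorem this subspace is weak\* closed, so it contains the weak\* closure of $X_0'$. Fixing such a $\varphi$ and passing to norm limits in $x$ completes the proof. □
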